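\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Example}[thm]{Example}
\newtheorem{Notation}[thm]{Notation}
\newtheorem{Construction}[thm]{Construction}

\begin{document}

\title{Complete symplectic quadrics by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M27; Secondary 14E15, 14M12}
\keywords{Wonderful compactifications; Complete quadrics; Symplectic group; Blow-ups}

\begin{abstract}
The space of complete symplectic quadrics is obtained from the projective closure of the symmetric symplectic matrices by blowing up the rank loci in increasing order. Corniani and Massarenti proved that it is a wonderful variety. We give a short and elementary proof of their theorem, by an induction which rests on a single step of Gaussian elimination inside the symplectic group.
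\end{abstract}

\maketitle

\section{Introduction}
A smooth projective variety acted on by a semi-simple and simply connected group is \textit{wonderful} if it has an open orbit whose complement is a simple normal crossing divisor $E_1\cup\dots\cup E_r$, and its orbit closures are exactly the intersections $\bigcap_{k\in I}E_k$ for $I\subseteq\{1,\dots,r\}$. The notion comes from the work of C. De Concini and C. Procesi on symmetric spaces \cite{DP83}, and was studied in this generality by D. Luna \cite{Lu96}.

Some wonderful varieties can be reached from a space of matrices by blowing up rank loci. The model case is that of complete quadrics, treated by I. Vainsencher \cite{Va82}. E. Corniani and A. Massarenti \cite{CM} found such a construction for matrices that are both symmetric and symplectic. For $4\times 4$ matrices it gives the blow-up of the Grassmannian $\mathbb{G}(1,4)$ along a Veronese threefold, which appears also in the work of P. Hivert \cite{Hi11}.

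The purpose of this note is to give a simpler proof of their main theorem \cite[Theorem 1.1]{CM}. We will obtain it, in the following form, from Proposition \ref{strata} and Theorem \ref{main}.

\begin{thm}\label{A}
Let $Sp(2r)$ act by $M\cdot[Z]=[MZM^t]$ on the projective space $\mathbb{P}^N$ of symmetric $2r\times 2r$ matrices. Let $X_{2r}$ be the closure of the orbit of the identity, and let $Y_k\subset X_{2r}$ be the locus of matrices of rank at most $k$, for $k=1,\dots,r$.
\begin{itemize}
\item[(a)] The varieties $Y_1\subset\dots\subset Y_r\subset X_{2r}$ are irreducible, and the strata of this chain are the $Sp(2r)$-orbits of $X_{2r}$. Their dimensions are
$$\dim(Y_k)=2rk+k-k^2-1,\qquad \dim(X_{2r})=r(r+1).$$
\item[(b)] Let $\cS_{2r}$ be obtained from $X_{2r}$ by blowing up, in this order, the strict transforms of $Y_1,\dots,Y_{r-1}$. Let $E_1,\dots,E_{r-1}\subset\cS_{2r}$ be the exceptional divisors, and let $E_r$ be the strict transform of the divisor $Y_r$. Then $\cS_{2r}$ is smooth, $E_1,\dots,E_r$ are smooth prime divisors meeting transversally, and the orbit closures of $\cS_{2r}$ are exactly the intersections $\bigcap_{k\in I}E_k$ for $I\subseteq\{1,\dots,r\}$, where $I=\emptyset$ gives $\cS_{2r}$. In particular, $\cS_{2r}$ is wonderful.
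\end{itemize}
\end{thm}

The proof in \cite{CM} finds the strata by computing stabilizers and by invoking a criterion for diagonalization under symplectic congruence. It then computes the tangent cones of the rank loci along each stratum, and deduces smoothness and transversality from fibrations and dimension counts on the intersections of the boundary divisors. For the orbits it appeals to the analogous theorem on complete quadrics.

We replace all of these steps by one isomorphism, Lemma \ref{key}. The open subset of $X_{2r}$ where the top left entry is nonzero is the product of an affine space with the affine cone over $X_{2r-2}$, and its translates cover $X_{2r}$. The first blow-up turns this cone into a line bundle over $X_{2r-2}$, and the remaining blow-ups are pulled back from those of $X_{2r-2}$. So every assertion for $r$ follows from the same assertion for $r-1$, and the case $r=1$ is a conic in $\mathbb{P}^2$. Only linear algebra and basic properties of blow-ups are needed.

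Induction by row and column operations is a well-known way of resolving generic determinantal varieties. For generic symmetric and skew-symmetric matrices it is carried out by S. A. Gaube and B. Schober \cite{GS23}, see also \cite[Lemma 3.2]{Do26}; these are the arguments closest to ours. Lemma \ref{key} is an explicit instance of the local structure theorem of M. Brion, D. Luna and Th. Vust \cite{BLV86}. Reading smoothness and orbits off one open set whose translates cover the variety is the method of \cite{DP83}, and blowing up conical strata in increasing order is that of R. MacPherson and C. Procesi \cite{MP98}. None of these results is used in the proof. The point specific to our setting is that clearing one row and column by a symplectic matrix automatically clears a second one, and leaves exactly the same problem in size $2r-2$.

\subsection*{Organization of the paper}
The base field $K$ is algebraically closed. In \cite{CM} it has characteristic zero; we only need characteristic different from two. Closed subsets carry their reduced structure. In Section \ref{sec2} we prove the elimination lemma and part (a) of Theorem \ref{A}. In Section \ref{sec3} we prove part (b). We do not revisit the applications to Mori theory and to Kontsevich spaces given in \cite{CM}.

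\section{Symmetric symplectic matrices}\label{sec2}
Let $G=Sp(2r)$ be the group of matrices $M$ such that $M^t\Omega M=\Omega$, where $\Omega=\left(\begin{smallmatrix}0&I_r\\-I_r&0\end{smallmatrix}\right)$. It is connected and transitive on nonzero vectors. Since $\Omega^{-1}=-\Omega$, it is also stable under transposition. We start from the equations considered in \cite[Section 3]{CM}, and set
$$C=\{Z \text{ symmetric of size } 2r \: | \: Z\Omega Z=\lambda(Z)\Omega \text{ for some } \lambda(Z)\in K\}.$$
The scalar $\lambda(Z)$ is an entry of $Z\Omega Z$, hence a quadratic form in $Z$. So $C$ is a closed cone. It is $G$-stable, because $(MZM^t)\Omega(MZM^t)=M(Z\Omega Z)M^t=\lambda(Z)\Omega$ for $M\in G$ and $Z\in C$.

\begin{Notation}
Let $X\subseteq\mathbb{P}^N$ be the projectivization of $C$; we will see in Proposition \ref{strata} that $X=X_{2r}$. For $1\leq k\leq r$ let $Y_k\subset X$ be the locus of rank at most $k$, and put $Y_0=\emptyset$, $Y_{r+1}=X$. We write $\widehat{Y}_k\subseteq C$ for the affine cone over $Y_k$, with $\widehat{Y}_0=\{0\}$. A prime marks the same objects for $r-1$ in place of $r$: thus $\Omega'$, $G'$, $C'$, $X'$, $Y_k'$, and so on.
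\end{Notation}

\begin{Example}\label{base}
If $r=1$ then $Z\Omega Z=\det(Z)\Omega$ for every symmetric $Z$. Hence $X=\mathbb{P}^2$, and $Y_1=\{\det=0\}$ is a smooth conic. Up to a scalar, a nonzero binary quadratic form is classified under $G=SL(2)$ by its rank. So the orbits are $Y_1$ and $X\setminus Y_1$.
\end{Example}

Now let $r\geq 2$. We move the $(r+1)$-th basis vector to the last place, and write matrices in blocks of sizes $1,2r-2,1$. We denote by $e$ and $e^*$ the first and the last basis vector. For $v\in K^{2r-2}$ and $s\in K$ we then have the matrices
$$
\Omega=\begin{pmatrix}0&0&1\\0&\Omega'&0\\-1&0&0\end{pmatrix},\qquad
u(v,s)=\begin{pmatrix}1&0&0\\v&I_{2r-2}&0\\s&-v^t\Omega'&1\end{pmatrix}.
$$
The $u(v,s)$ are exactly the symplectic matrices that are block lower triangular with identity blocks on the diagonal. They form a subgroup $U\subset G$, isomorphic to $\mathbb{A}^{2r-1}$ as a variety. It is normalized by the symplectic matrices
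$$m(a,M')=\diag(a^{-1},M',a),\qquad a\in K^*,\ M'\in G'.$$
Let $P\subset G$ be the subgroup generated by $U$ and these matrices, and set $X^\circ=\{[Z]\in X \: | \: e^tZe\neq 0\}$.

\begin{Lemma}\label{key}
The $G$-translates of $X^\circ$ cover $X$, and
$$
\begin{array}{cccl}
\Phi: & U\times C' & \longrightarrow & X^\circ\\
 & (u,Z') & \longmapsto & [\,u\,\diag(1,Z',\lambda(Z'))\,u^t\,]
\end{array}
$$
is an isomorphism. It maps $U\times\widehat{Y}'_{k-1}$ onto $Y_k\cap X^\circ$ for $k=1,\dots,r+1$. Furthermore, $X^\circ$ is $P$-stable, and through $\Phi$ the elements $u_0\in U$ and $m=m(a,M')$ act by
\begin{equation}\label{action}
u_0\cdot(u,Z')=(u_0u,Z'),\qquad m\cdot(u,Z')=(mum^{-1},\,a^2M'Z'M'^t).
\end{equation}
\end{Lemma}
\begin{proof}
Given $[Z]\in X$, choose a vector $x$ with $x^tZx\neq 0$, and $M\in G$ with $M^te=x$. Then $[MZM^t]\in X^\circ$. This proves the first claim.

For a symmetric matrix $D=\diag(1,Z',c)$ we have
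$$D\Omega D=\begin{pmatrix}0&0&c\\0&Z'\Omega'Z'&0\\-c&0&0\end{pmatrix}.$$
So $D\in C$ if and only if $Z'\in C'$ and $c=\lambda(Z')$. Since $u^te=e$ for $u\in U$, the matrices $uDu^t$ and $u$ have the same first column, and this column determines $u$. Hence $\Phi$ takes values in $X^\circ$ and is injective.

Conversely, take $[Z]\in X^\circ$, scaled so that its first column has blocks $1,v,s$. Set $u=u(v,s)$ and $D=u^{-1}Z(u^t)^{-1}\in C$. Then $De=u^{-1}Ze=e$. Applying both sides of $D\Omega D=\lambda(D)\Omega$ to $e$, and using $\Omega e=-e^*$, we get
$$De^*=\lambda(D)e^*.$$
As $D$ is symmetric, it is therefore of the form $\diag(1,Z',c)$, and $[Z]=\Phi(u,Z')$. The entries of $u$ and $Z'$ are polynomials in those of $Z$, so $\Phi$ is an isomorphism.

If $\lambda(Z')=0$ then $\rank(Z)=1+\rank(Z')$. If $\lambda(Z')\neq 0$ then $Z$ and $Z'$ are invertible, so $[Z]\notin Y_r$ and $Z'\notin\widehat{Y}'_{r-1}$. In both cases $[Z]\in Y_k$ if and only if $Z'\in\widehat{Y}'_{k-1}$. Finally, the first formula in (\ref{action}) is clear, and the second follows from
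$$m\,\diag(1,Z',\lambda(Z'))\,m^t=a^{-2}\diag(1,\,a^2M'Z'M'^t,\,a^4\lambda(Z')),$$
since the factor $a^{-2}$ is irrelevant in $\mathbb{P}^N$.
\end{proof}

\begin{Proposition}\label{strata}
For $k=1,\dots,r+1$ the set $Y_k$ is irreducible, and $Y_k\setminus Y_{k-1}$ is a $G$-orbit. We have $\dim(Y_k)=2rk+k-k^2-1$ for $k\leq r$, and $\dim(X)=r(r+1)$. Moreover, $X=X_{2r}$.
\end{Proposition}
\begin{proof}
We argue by induction on $r$, starting from Example \ref{base}. Let $r\geq 2$. By Lemma \ref{key} and induction $Y_k\cap X^\circ\cong U\times\widehat{Y}'_{k-1}$ is irreducible. Hence so is $Y_k$, which is the image of $G\times(Y_k\cap X^\circ)$. With the convention $\dim(Y'_0)=-1$ we also get $\dim(Y_k)=2r+\dim(Y'_{k-1})$. Therefore, for $k\leq r$,
$$\dim(Y_k)=-1+\sum_{i=0}^{k-1}2(r-i)=2rk+k-k^2-1,\qquad \dim(X)=2r+(r-1)r=r(r+1).$$

The $G$-stable set $Y_k\setminus Y_{k-1}$ meets $X^\circ$ in $U\times\{0\}$ if $k=1$, and in $U\times(\widehat{Y}'_{k-1}\setminus\widehat{Y}'_{k-2})$ if $k\geq 2$. By (\ref{action}) this intersection is one $P$-orbit. Indeed, $U$ brings the first coordinate to the identity, and the matrices $m(a,M')$ keep it there. For $k\geq 2$ we then use $M'$ to move $[Z']$ to any point of the $G'$-orbit $Y'_{k-1}\setminus Y'_{k-2}$, and $a^2$ to rescale $Z'$ by any nonzero scalar. Since every $G$-orbit meets $X^\circ$, the set $Y_k\setminus Y_{k-1}$ is one $G$-orbit.

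In particular $X\setminus Y_r$ is a dense orbit of $X$. It contains the identity matrix, so $X=X_{2r}$.
\end{proof}

\section{Complete symplectic quadrics}\label{sec3}
We will use two standard properties of blow-ups.
\begin{itemize}
\item[(B1)] Let $W$ be an embedded projective variety. The blow-up of the affine cone over $W$ at its vertex is the total space of the tautological line bundle $\mathcal{O}_W(-1)$. The exceptional divisor is the zero section, and the strict transform of the cone over a subvariety $T\subseteq W$ is the inverse image of $T$.
\item[(B2)] Blow-ups, exceptional divisors and strict transforms commute with restriction to open subsets and with taking the product with an affine space. Hence they commute with pull-back along a Zariski locally trivial fibration in affine spaces.
\end{itemize}

\begin{Construction}\label{tower}
Set $X^{(0)}=X$. For $k=1,\dots,r-1$ let $X^{(k)}\rightarrow X^{(k-1)}$ be the blow-up along the strict transform of $Y_k$. We write $\cS=\cS_{2r}=X^{(r-1)}$, and $f:\cS\rightarrow X$ for the composition. For $k<r$ the symbol $E_k$ stands for the exceptional divisor of the $k$-th blow-up and for its later strict transforms, while $E_r\subset\cS$ is the strict transform of $Y_r$.
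\end{Construction}

The variety $\cS$ is projective and irreducible. All the centers are $G$-stable, so the action of $G$ lifts to $\cS$ and preserves each $E_k$. Let $r\geq 2$. By Lemma \ref{key} the open subset $\cS^\circ=f^{-1}(X^\circ)$ is $P$-stable, and its $G$-translates cover $\cS$. To describe it, consider the total space
$$L=\{(x,Z')\in\cS'\times C' \: | \: Z' \text{ lies on the line } f'(x)\}$$
of the line bundle $f'^*\mathcal{O}_{X'}(-1)$ on $\cS'=\cS_{2r-2}$.

\begin{Proposition}\label{bundle}
There is an isomorphism $\cS^\circ\cong U\times L$ under which $E_1$ is the product of $U$ with the zero section, and $E_k$ is the inverse image of $E'_{k-1}\subset\cS'$ for $k=2,\dots,r$. The elements $u_0\in U$ and $m=m(a,M')$ act by
\begin{equation}\label{action2}
u_0\cdot(u,x,Z')=(u_0u,x,Z'),\qquad m\cdot(u,x,Z')=(mum^{-1},\,M'\cdot x,\,a^2M'Z'M'^t).
\end{equation}
\end{Proposition}
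\begin{proof}
We follow Construction \ref{tower} over $X^\circ\cong U\times C'$. Let $L_j$ be the total space of the pull-back of $\mathcal{O}_{X'}(-1)$ to $X'^{(j)}$, so that $L=L_{r-2}$.

By Lemma \ref{key} the first center is $U\times\{0\}$. By (B1) and (B2) the first blow-up is $U\times L_0$, the divisor $E_1$ is the product of $U$ with the zero section, and for $k\geq 2$ the strict transform of $Y_k$ is the inverse image of $Y'_{k-1}$ under $U\times L_0\rightarrow X'$.

This projection is a Zariski locally trivial fibration with fiber $U\times\mathbb{A}^1\cong\mathbb{A}^{2r}$. By (B2) the remaining $r-2$ blow-ups are the pull-backs of the blow-ups of $X'$ along the strict transforms of $Y'_1,\dots,Y'_{r-2}$. So they produce $U\times L_1,\dots,U\times L_{r-2}$, and $E_k$ is the inverse image of $E'_{k-1}$ for $k\geq 2$. In a local trivialization $U\times\mathbb{A}^1\times W$ these blow-ups modify only the factor $W$. Hence $E_1=U\times\{0\}\times W$ remains the product of $U$ with the zero section.

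Under this identification $f(u,x,Z')=\Phi(u,Z')$. Thus (\ref{action2}) and the action of $P$ on $\cS^\circ$ both lift (\ref{action}). They agree on the dense open subset $f^{-1}(X^\circ\setminus Y_r)$, where $f$ is an isomorphism, and therefore they agree everywhere.
\end{proof}

We can now complete the proof of Theorem \ref{A}.

\begin{thm}\label{main}
The variety $\cS$ is smooth, and $E_1,\dots,E_r$ are smooth prime divisors meeting transversally. For every $I\subseteq\{1,\dots,r\}$ the set
$$O_I=\bigcap_{k\in I}E_k\setminus\bigcup_{k\notin I}E_k$$
is a $G$-orbit, and its closure is $\bigcap_{k\in I}E_k$. In particular, $\cS$ is wonderful.
\end{thm}
\begin{proof}
The case $r=1$ is Example \ref{base}. Let $r\geq 2$, and assume the statement for $\cS'$.

By Proposition \ref{bundle}, $\cS^\circ$ is covered by open sets $U\times\mathbb{A}^1\times W$, with $W\subseteq\cS'$ open, in which
$$E_1=U\times\{0\}\times W,\qquad E_k=U\times\mathbb{A}^1\times(E'_{k-1}\cap W)\quad\text{for } k\geq 2.$$
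So $\cS^\circ$ is smooth, and on it the $E_k$ are smooth divisors meeting transversally. The same holds on $\cS$, because the $E_k$ are $G$-stable and the translates of $\cS^\circ$ cover $\cS$.

Given $I$, set $I'=\{k-1 \: | \: k\in I,\ k\geq 2\}$. By Proposition \ref{bundle}, $O_I\cap\cS^\circ$ consists of the points $(u,x,Z')\in U\times L$ with $x\in O'_{I'}$, and with $Z'=0$ if $1\in I$ or $Z'\neq 0$ if $1\notin I$. This set is non-empty, and by (\ref{action2}) it is one $P$-orbit: we use $U$ to bring $u$ to the identity, $M'$ to move $x$ in the $G'$-orbit $O'_{I'}$, and $a^2$ to rescale $Z'$. Since $O_I$ is $G$-stable and every $G$-orbit meets $\cS^\circ$, the set $O_I$ is one $G$-orbit.

By transversality $O_I$ is dense in $\bigcap_{k\in I}E_k$. As $G$ is connected, these intersections are irreducible, and in particular each $E_k$ is prime. Finally, the $O_I$ partition $\cS$, so there are no other orbits, and $O_\emptyset$ is an open orbit with complement $E_1\cup\dots\cup E_r$.
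\end{proof}

\begin{Remark}
In \cite[Section 3]{CM} the centers are written as intersections of $X_{2r}$ with secant varieties of the Veronese variety. One may read these as the subschemes $\Sigma_k\subset X$ cut out by the minors of size $k+1$, for $k\leq r$. This leads to the same $\cS$ and the same $E_k$. Indeed, the strict transform of $\Sigma_k$ in $X^{(k-1)}$ is the schematic closure of $\Sigma_k\setminus Y_{k-1}$, so it is enough to see that $\Sigma_k\setminus Y_{k-1}$ is reduced.

This is clear for $r=1$, and for $r\geq 2$ it can be checked on $X^\circ$. Ideals of minors are unchanged under multiplication by invertible matrices, and every minor of size $k$ of $Z'$ is a minor of size $k+1$ of $\diag(1,Z',\lambda(Z'))$. So $\Sigma_k\cap X^\circ$ is a closed subscheme of $U\times T$ with the same support, where $T\subset C'$ is cut out by the minors of size $k$. If $k=1$ then $T$ is the reduced vertex. If $k\geq 2$ then $T\setminus\widehat{Y}'_{k-2}$ is a $K^*$-bundle over $\Sigma'_{k-1}\setminus Y'_{k-2}$, which is reduced by induction. The claim follows.
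\end{Remark}

\begin{thebibliography}{BLV86}

\bibitem[BLV86]{BLV86}
M. Brion, D. Luna, and Th. Vust, \emph{Espaces homog\`enes sph\'eriques}, Invent. Math. \textbf{84} (1986), 617--632.

\bibitem[CM20]{CM}
E. Corniani and A. Massarenti, \emph{Complete symplectic quadrics and Kontsevich spaces of conics in Lagrangian Grassmannians}, arXiv:2012.13999, 2020.

\bibitem[DP83]{DP83}
C. De Concini and C. Procesi, \emph{Complete symmetric varieties}, Invariant theory (Montecatini, 1982), Lecture Notes in Math., vol. 996, Springer, Berlin, 1983, pp. 1--44.

\bibitem[Do26]{Do26}
A.-K. Doan, \emph{Local topological zeta functions of generic symmetric and catalecticant determinantal varieties}, arXiv:2610.23689, 2026.

\bibitem[GS23]{GS23}
S. A. Gaube and B. Schober, \emph{Desingularization of generic symmetric and generic skew-symmetric determinantal singularities}, arXiv:2308.01460, 2023.

\bibitem[Hi11]{Hi11}
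P. Hivert, \emph{Equations of some wonderful compactifications}, Ann. Inst. Fourier (Grenoble) \textbf{61} (2011), no. 5, 2121--2138.

\bibitem[Lu96]{Lu96}
D. Luna, \emph{Toute vari\'et\'e magnifique est sph\'erique}, Transform. Groups \textbf{1} (1996), 249--258.

\bibitem[MP98]{MP98}
R. MacPherson and C. Procesi, \emph{Making conical compactifications wonderful}, Selecta Math. (N.S.) \textbf{4} (1998), 125--139.

\bibitem[Va82]{Va82}
I. Vainsencher, \emph{Schubert calculus for complete quadrics}, Enumerative geometry and classical algebraic geometry, Progr. Math., vol. 24, Birkh\"auser, Boston, 1982, pp. 199--235.

\end{thebibliography}

\end{document}
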